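\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\OP}{\Omega_{\rm P}}
\newcommand{\ORC}{\Omega_{\rm RC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Comparison of Swendsen-Wang and Heat-Bath Dynamics\\ on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, on every graph and at every temperature, the spectral gap of the Swendsen-Wang dynamics for the $q$-state Potts model is at least $1/q$ times that of the heat-bath dynamics. Earlier comparisons are effective only when the degrees are small. On $N$ vertices we gain a further factor $\sqrt N$, up to a logarithm and a power of $q$, again with no hypothesis. The proof passes through the single-bond dynamics, for which we obtain the optimal comparison with the heat-bath dynamics on all graphs.
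\end{abstract}

\section{Introduction}

The Swendsen-Wang dynamics \cite{SW} was designed to outperform single-site dynamics for the Potts model. We ask whether it can ever be much slower. For $q=2$ it mixes rapidly on every graph, by Guo and Jerrum \cite{GuJ}. For larger $q$ it can be very slow, see Gore and Jerrum \cite{GoJ} and Borgs, Chayes and Tetali \cite{BCT}, so one looks for bounds relative to the heat-bath dynamics.

Let $P$ and $P_\HB$ be the two transition matrices at inverse temperature $\beta$ on a graph with $N$ vertices, $m$ edges and maximum degree $\Delta$, and let $\lambda(\cdot)$ be the spectral gap. Ullrich \cite{U1} proved
\[
\lambda(P)\;\ge\;\frac1{2q^2}\,\bigl(q\,e^{2\beta}\bigr)^{-4\Delta}\,\lambda(P_\HB)
\]
and conjectured that a factor $N$ can be added on the right, see also \cite{U3}. Blanca, Gheissari, Park and Zhang \cite{BGPZ} recently proved this conjecture for graphs of bounded degree, together with its analogue for the modified log-Sobolev constant. For unbounded degrees, Blanca and Zhang \cite{BZ} bound the mixing time under a spectral independence hypothesis. To our knowledge it was open for $q\ge3$ whether rapid mixing of $P_\HB$ implies rapid mixing of $P$ on general graphs.

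Our main result, Theorem~\ref{thm:main}, removes all dependence on the degrees and on the temperature. For every graph and every $\beta$,
\[
\lambda(P)\;\ge\;\frac1q\,\lambda(P_\HB)
\qquad\text{and}\qquad
\lambda(P)\;\ge\;\frac{c}{q^{7/2}}\;\frac{\sqrt N\,\lambda(P_\HB)}{\log\bigl(q/\lambda(P_\HB)\bigr)},
\]
where $c>0$ is an absolute constant. The order $1/q$ in the first bound is optimal. The second bound is the stronger one when $q$ is fixed, $N$ is large and $P_\HB$ is rapidly mixing.

Earlier arguments simulate the update of a vertex $v$ by waiting until $v$ is isolated \cite{U1,BCV}, which has probability as small as $e^{-\beta\deg(v)}$. We instead freeze the bonds that do not touch $v$ and leave all colors free. What remains is the Swendsen-Wang dynamics on a star, whose gap is at least $1/q$.

The same idea shows that the single-bond dynamics $P_\SB$ satisfies
\[
m\,\lambda(P_\SB)\;\ge\;\frac{N\,\lambda(P_\HB)}{2q+1}
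\]
on every graph (Theorem~\ref{thm:sb}), which is optimal up to an absolute constant. We then improve the inequality $\lambda(P)\ge\lambda(P_\SB)$ of \cite{U2} by a factor of about $\sqrt m$ (Theorem~\ref{thm:swsb}), using the percolation argument of Aizenman, Kesten and Newman \cite{AKN}. As a by-product, the inverse gap of the Swendsen-Wang dynamics for the Ising model is $O(N\sqrt{m\log N})$ on every connected graph (Corollary~\ref{cor:ising}).

The best statement one could hope for is
\begin{equation}\label{eq:conj}
\lambda(P)\;\ge\;\frac cq\,N\,\lambda(P_\HB)\qquad\text{for all graphs and all $\beta$.}
\end{equation}
We have neither proved nor disproved it. We obtain the full factor $N$ for $P$ only when $\beta\deg(v)$ is bounded at all but boundedly many vertices.

\section{Preliminaries}

\subsection{The models}

Fix an integer $q\ge2$, a number $\beta>0$ and a finite simple graph $G=(V,E)$ with $N=|V|$ and $m=|E|\ge1$. Put $p=1-e^{-\beta}$, and let $E_v$ be the set of edges containing $v$. For a coloring $\sigma\in\OP=[q]^V$, let $E(\sigma)$ be the set of edges whose endpoints have the same color. The \emph{Potts measure} is $\pi(\sigma)\propto e^{\beta|E(\sigma)|}$.

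For $A\in\ORC=2^E$, the components of $(V,A)$ are called \emph{clusters}, and $\Omega(A)$ is the set of colorings that are constant on each cluster. Throughout, $(\sigma,A)$ is distributed according to the Edwards-Sokal measure \cite{ES}
\[
\bar\mu(\sigma,A)\;\propto\;\Bigl(\frac p{1-p}\Bigr)^{|A|}\,\ind\bigl(A\subset E(\sigma)\bigr),
\]
and $\E$ is the corresponding expectation. The marginals are $\pi$ and the \emph{random-cluster measure} $\mu$. Given $\sigma$, the set $A$ contains each edge of $E(\sigma)$ independently with probability $p$. Given $A$, the coloring $\sigma$ is uniform on $\Omega(A)$.

We write $\sigma_{-v}$ for the restriction of $\sigma$ to $V\setminus\{v\}$, and $A_{-v}=A\setminus E_v$. From the first conditional law we see that
\begin{equation}\label{eq:indep}
\text{given $\sigma_{-v}$, the set $A_{-v}$ is independent of $(\sigma(v),\,A\cap E_v)$.}
\end{equation}

\subsection{The dynamics}

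The \emph{heat-bath dynamics} $P_\HB$ picks a uniform vertex $v$ and resamples $\sigma(v)$ from $\pi$ given $\sigma_{-v}$.

The \emph{Swendsen-Wang dynamics} $P$ draws $A$ given $\sigma$ and then a new coloring given $A$. Lower-case $f$ will denote a function on $\OP$ and upper-case $F$ a function on $\ORC$. We also regard them as the random variables $f(\sigma)$ and $F(A)$. With
\[
TF=\E[F\mid\sigma],\qquad T^*f=\E[f\mid A]
\]
we have $P=TT^*$. The chain $T^*T$ on $\ORC$ has the same nonzero eigenvalues.

The \emph{single-bond dynamics} $P_\SB$ on $\ORC$ draws $\sigma$ given $A$, picks a uniform edge $e$, and resamples the state of $e$ given $\sigma$. So $e$ belongs to the new state with probability $p$ if its endpoints are connected in $A$, and with probability $p/q$ otherwise. A lazy version of this chain is studied in \cite{U2}.

\subsection{Spectral gap}

For a real random variable $X$ and a random variable $Y$ put
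\[
\VV(X\mid Y)\;:=\;\E\Var(X\mid Y)\;=\;\min_h\,\E\bigl(X-h(Y)\bigr)^2 .
\]
This quantity can only decrease when we condition on more. All three chains are reversible and positive semidefinite, so $\lambda(\cdot)$ is one minus the second largest eigenvalue. The variational principle gives
\begin{align}
\lambda(P)&=\min_f\frac{\VV(f\mid A)}{\Var f}=\min_F\frac{\VV(F\mid\sigma)}{\Var F},\label{eq:gapP}\\
\gamma_\HB:=N\lambda(P_\HB)&=\min_f\frac{\sum_{v}\VV(f\mid\sigma_{-v})}{\Var f},\label{eq:gapHB}\\
\gamma_\SB:=m\,\lambda(P_\SB)&=\min_F\frac{\EE_\SB(F)}{\Var F},\qquad
\EE_\SB(F):=\sum_{e\in E}\VV(F\mid\sigma,A\setminus\{e\}),\label{eq:gapSB}
\end{align}
with minima over nonconstant functions. Testing with $\ind(\sigma(v)=1)$ and $\ind(e\in A)$ shows that $\gamma_\HB\le1$ and $\gamma_\SB\le1$. The law of total variance and \eqref{eq:gapHB} give
\begin{equation}\label{eq:total}
\Var F\;=\;\VV(F\mid\sigma)+\Var(TF)\;\le\;\VV(F\mid\sigma)+\frac1{\gamma_\HB}\sum_{v}\VV(TF\mid\sigma_{-v}).
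\end{equation}

Given $\sigma$, the edges are independent, so $F$ has an orthonormal Fourier-Walsh expansion with coefficients $\widehat F_\sigma(S)$, $S\subset E(\sigma)$. For $B\subset E$ we have $\VV(F\mid\sigma,A\setminus B)=\E\sum_{S\cap B\ne\emptyset}\widehat F_\sigma(S)^2$, whence the Efron-Stein inequality
\begin{equation}\label{eq:ES}
\VV(F\mid\sigma,A\setminus B)\;\le\;\sum_{e\in B}\VV(F\mid\sigma,A\setminus\{e\}).
\end{equation}
Likewise $\varphi_v:=\E[F\mid\sigma,A\cap E_v]$ satisfies $\VV(\varphi_v\mid\sigma)=\E\sum_{\emptyset\ne S\subset E_v}\widehat F_\sigma(S)^2$. A nonempty $S$ lies in at most two of the sets $E_v$, so
\begin{equation}\label{eq:subadd}
\sum_{v}\VV(\varphi_v\mid\sigma)\;\le\;2\,\VV(F\mid\sigma).
\end{equation}

\section{Main result}

\begin{theorem}\label{thm:main}
For every graph $G$, every $q\ge2$ and every $\beta>0$ the following hold.
\begin{itemize}
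\item[\rm(a)] $\displaystyle\lambda(P)\;\ge\;\frac1q\,\lambda(P_\HB)$.
\item[\rm(b)] $\displaystyle\lambda(P)\;\ge\;\frac{10^{-5}}{q^{7/2}}\;\frac{\sqrt N\,\lambda(P_\HB)}{\log\bigl(q/\lambda(P_\HB)\bigr)}$.
\item[\rm(c)] If $D\ge0$ and $N_D$ is the number of vertices of degree greater than $D$, then
\[
\lambda(P)\;\ge\;\frac{N\,\lambda(P_\HB)}{2e^{\beta D}+q\,N_D}.
\]
\end{itemize}
\end{theorem}

For bounded degree, (c) with $D=\Delta$ is the spectral gap comparison of \cite{BGPZ}, and we claim no novelty for that case. We include (c) because its proof is short and because it allows vertices of arbitrarily large degree, as \cite[Theorem~1$'$]{U1} does for one vertex.

The first corollary is immediate from (a).

\begin{corollary}
Consider any family of graphs, where $\beta$ may depend on the graph and $q$ is at most polynomial in $N$. If $\lambda(P_\HB)^{-1}$ is polynomially bounded in $N$, then so is $\lambda(P)^{-1}$.
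\end{corollary}

The second uses a criterion of Hayes \cite{Ha}. It covers the graphs and temperatures of \cite[Corollary~3]{U1}, where the bound is $N\log N$ times an exponential in $\Delta$.

\begin{corollary}
Let $\rho$ be the largest eigenvalue of the adjacency matrix of $G$. If $0<\delta<1$ and $\beta\le2(1-\delta)/\rho$, then, with an absolute constant $C$,
\[
\lambda(P)^{-1}\;\le\;\frac C\delta\,\min\Bigl\{q^{7/2}\sqrt N\,\log(qN/\delta),\;e^{\beta\Delta}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Recoloring one neighbor of $v$ changes the ratio of two conditional probabilities at $v$ by a factor of at most $e^{2\beta}$. It therefore changes the conditional law by at most $\tanh(\beta/2)\le\beta/2$ in total variation, and the Dobrushin influence matrix has operator norm at most $1-\delta$. Under this condition Hayes \cite{Ha} shows that $P_\HB$ is within $\eta$ of $\pi$ after $\lceil(N/\delta)\log(N/\eta)\rceil$ steps. Letting $\eta\to0$ gives $\lambda(P_\HB)\ge1-e^{-\delta/N}\ge\delta/(2N)$. Now apply (b) and (c).
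\end{proof}

\begin{remark}\label{rem:sharp}
Let $G$ consist of $N/2$ disjoint edges. The chains factorize over the edges, and a computation on one edge gives
\[
\lambda(P)=\gamma_\SB=1-p\Bigl(1-\frac1q\Bigr),\qquad\gamma_\HB=\frac q{e^\beta+q-1}.
\]
For $e^\beta=q$ this yields $\lambda(P)=\gamma_\SB\le2/q$ and $\gamma_\HB\ge1/2$. Taking $N=2$, the constant in (a) cannot be improved by more than a factor $8$. Taking any even $N$, we see that \eqref{eq:conj} would be optimal.
\end{remark}

\subsection{Proof of parts (a) and (c)}

The key observation is that the Swendsen-Wang dynamics becomes a product chain once $A_{-v}$ is fixed. This is the special case of a star in the analysis of the dynamics on trees, cf.\ Cooper and Frieze \cite{CF}.

\begin{lemma}\label{lem:star}
For every vertex $v$ and all $f$ and $F$,
\[
\VV(f\mid A_{-v})\le q\,\VV(f\mid A)
\qquad\text{and}\qquad
\VV(F\mid A_{-v})\le q\,\VV(F\mid\sigma,A_{-v}).
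\]
\end{lemma}

\begin{proof}
Condition on $A_{-v}=B$, and let $C_1,\dots,C_k$ be the components of $(V\setminus\{v\},B)$. Identify the colors with $\mathbb Z/q\mathbb Z$. Put $\tau_i=\sigma(C_i)-\sigma(v)$, and let $S_i$ be the set of edges of $A$ between $v$ and $C_i$. The pair $(\sigma,A)$ is in bijection with $\sigma(v),(\tau_1,S_1),\dots,(\tau_k,S_k)$, and its conditional probability is proportional to
\[
\prod_{i=1}^k\Bigl(\frac p{1-p}\Bigr)^{|S_i|}\,\ind\bigl(S_i=\emptyset\text{ or }\tau_i=0\bigr).
\]
So $\sigma(v)$ is uniform, and $\sigma(v)$ and the $k$ pairs are independent.

Consider the chain that, under this conditional measure, draws $A$ given $\sigma$ and then a new coloring given $A$. It resamples $\sigma(v)$ uniformly and moves the $\tau_i$ independently, according to reversible kernels $Q_i$. The new value of $\tau_i$ is $0$ if $S_i\ne\emptyset$ and is uniform otherwise. Hence $Q_i(t,0)\ge1/q$ for every $t$. By Doeblin's bound, all eigenvalues of $Q_i$ other than the simple eigenvalue $1$ have modulus at most $1-1/q$.

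The eigenvalues of a product chain are products of eigenvalues of its factors, so our chain has gap at least $1/q$. The same holds for the chain on $A$ that performs the two steps in the other order, since it has the same nonzero eigenvalues. The conditional versions of the two formulas in \eqref{eq:gapP} give the two inequalities for $A_{-v}=B$. Averaging over $B$ finishes the proof.
\end{proof}

Next we pass from bonds to single colors.

\begin{lemma}\label{lem:site}
For every vertex $v$ and all $f$ and $F$, with $\varphi_v$ as in \eqref{eq:subadd},
\begin{align}
\VV(f\mid\sigma_{-v})&\le q\,\VV(f\mid A),\label{eq:site1}\\
\VV(TF\mid\sigma_{-v})&\le q\,\VV(F\mid\sigma,A_{-v}),\label{eq:site2}\\
\VV(TF\mid\sigma_{-v})&\le\bigl(e^{\beta\deg(v)}-1\bigr)\,\VV(\varphi_v\mid\sigma).\label{eq:site3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:indep} we have $\VV(f\mid\sigma_{-v})=\VV(f\mid\sigma_{-v},A_{-v})\le\VV(f\mid A_{-v})$. Lemma~\ref{lem:star} now gives \eqref{eq:site1}.

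Let $F_v=\E[F\mid A_{-v}]$. By \eqref{eq:indep}, $TF_v$ is a function of $\sigma_{-v}$. Since $T$ is a contraction in $L_2$,
\[
\VV(TF\mid\sigma_{-v})\;\le\;\E(TF-TF_v)^2\;\le\;\E(F-F_v)^2\;=\;\VV(F\mid A_{-v}),
\]
and Lemma~\ref{lem:star} gives \eqref{eq:site2}.

For \eqref{eq:site3}, suppose that a random variable $Y$ takes the value $y$ with probability at least $a$. By Cauchy-Schwarz, $(\E Y-y)^2\le(1-a)\,\E(Y-y)^2$, which rearranges to
\[
(\E Y-y)^2\le(a^{-1}-1)\Var Y.
\]
Apply this, conditionally on $\sigma$, to $Y=\varphi_v$, whose conditional mean is $TF$. Given $\sigma$, the event $A\cap E_v=\emptyset$ has probability at least $e^{-\beta\deg(v)}$. On this event $\varphi_v$ equals $y=\E[F(A_{-v})\mid\sigma]$, which depends only on $\sigma_{-v}$. Hence $\VV(TF\mid\sigma_{-v})\le\E(TF-y)^2$, and \eqref{eq:site3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
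Summing \eqref{eq:site1} over $v$ gives $\gamma_\HB\Var f\le Nq\,\VV(f\mid A)$ for all $f$. By \eqref{eq:gapP} this is (a).

For (c), use \eqref{eq:site3} and \eqref{eq:subadd} at the vertices of degree at most $D$. At the others use \eqref{eq:site2} and $\VV(F\mid\sigma,A_{-v})\le\VV(F\mid\sigma)$. This gives
\[
\sum_v\VV(TF\mid\sigma_{-v})\;\le\;\bigl(2(e^{\beta D}-1)+qN_D\bigr)\,\VV(F\mid\sigma).
\]
Insert this in \eqref{eq:total} and use $\gamma_\HB\le1$.
\end{proof}

\section{The single-bond dynamics}

Part (b) follows from two comparisons with the single-bond dynamics. Both hold for all graphs and temperatures.

\begin{theorem}\label{thm:sb}
We have $\displaystyle m\,\lambda(P_\SB)\;\ge\;\frac{N\,\lambda(P_\HB)}{2q+1}$.
\end{theorem}

By Remark~\ref{rem:sharp} this is optimal up to an absolute constant, for every $q$ and every even $N$.

\begin{proof}
Every edge lies in two of the sets $E_v$, so \eqref{eq:site2} and \eqref{eq:ES} give
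\[
\sum_v\VV(TF\mid\sigma_{-v})\;\le\;q\sum_v\VV(F\mid\sigma,A_{-v})\;\le\;2q\,\EE_\SB(F).
\]
Also $\VV(F\mid\sigma)\le\EE_\SB(F)$, by \eqref{eq:ES} with $B=E$. From \eqref{eq:total} and $\gamma_\HB\le1$ we get $\gamma_\HB\Var F\le(2q+1)\,\EE_\SB(F)$.
\end{proof}

\begin{theorem}\label{thm:swsb}
With $L=\log\bigl(N/\lambda(P)\bigr)$ we have
\[
m\,\lambda(P_\SB)\;\le\;7000\,q^2\,\bigl(\sqrt{pmL}+L\bigr)\,\lambda(P).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:swsb}}

In this subsection we write
\[
\eps=\lambda(P),\qquad K=12\sqrt{pmL}+24L.
\]
For an unordered pair $x=\{C,C'\}$ of distinct clusters of $A$, let $\kappa_A(x)$ be $p$ times the number of edges of $G$ between $C$ and $C'$. If there is such an edge, let $A^x$ be obtained by adding one of them to $A$. Sums over $x$ run over these adjacent pairs. We call $x$ \emph{heavy} if $\kappa_A(x)>K$.

Roughly speaking, the single-bond dynamics merges $x$ at rate $\kappa_A(x)/q$, while the Swendsen-Wang dynamics does so at rate of order at most $1/q$. We will build a test function that hardly sees configurations with a heavy pair. The first lemma makes the two rates precise.

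\begin{lemma}\label{lem:merge}
If $H$ is a function on $\ORC$ that depends only on the partition of $V$ into clusters, then
\begin{equation}\label{eq:sbform}
\EE_\SB(H)\;=\;\frac1q\sum_A\mu(A)\sum_x\kappa_A(x)\bigl(H(A^x)-H(A)\bigr)^2 .
\end{equation}
If $F=T^*f$, then for every $A$
\begin{equation}\label{eq:bessel}
\sum_x\bigl(F(A^x)-F(A)\bigr)^2\;\le\;(q-1)\Var(f\mid A).
\end{equation}
\end{lemma}

\begin{proof}
Given $\sigma$ and $A\setminus\{e\}$, an edge $e\in E(\sigma)$ is absent with probability $1-p$. Therefore
\begin{align*}
\VV(H\mid\sigma,A\setminus\{e\})
&=p(1-p)\,\E\Bigl[\ind(e\in E(\sigma))\,\bigl(H(A\cup\{e\})-H(A\setminus\{e\})\bigr)^2\Bigr]\\
&=p\,\E\Bigl[\ind(e\in E(\sigma)\setminus A)\,\bigl(H(A\cup\{e\})-H(A)\bigr)^2\Bigr].
\end{align*}
The last difference vanishes unless $e$ joins two distinct clusters. In that case $e\notin A$, and $e\in E(\sigma)$ has probability $1/q$ given $A$. Summing over $e$ proves \eqref{eq:sbform}.

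Given $A$, the events that the two clusters of $x$ get the same color have probability $1/q$ and are pairwise independent. So the functions
\[
\psi_{\{C,C'\}}=\frac{q\,\ind(\sigma(C)=\sigma(C'))-1}{\sqrt{q-1}}
\]
are orthonormal with mean zero. Moreover $\E[f\psi_x\mid A]=(F(A^x)-F(A))/\sqrt{q-1}$. Thus \eqref{eq:bessel} is Bessel's inequality.
\end{proof}

Call $(\sigma,A)\in\OP\times\ORC$ with $\sigma\in\Omega(A)$ \emph{irregular} if $A$ has a heavy pair whose two clusters have the same color in $\sigma$. The next lemma is a version of the argument of \cite{AKN}, see also \cite{GGR}. It matters here that it holds for every $\sigma$, however unlikely.

\begin{lemma}\label{lem:akn}
Given any $\sigma$, the pair $(\sigma,A)$ is irregular with probability at most $\eps/m$.
\end{lemma}

\begin{proof}
Fix $\sigma$. For $U\subset V$ with $1\le|U|\le2$, let $R_U$ be the union of the clusters meeting $U$, and put
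\[
X_U=\sum_{e\in E(\sigma):\ e\cap R_U\ne\emptyset}\bigl(\ind(e\in A)-p\bigr).
\]
If $u$ and $u'$ lie in distinct clusters $C,C'$ of the same color, then all edges between $C$ and $C'$ belong to $E(\sigma)\setminus A$. Hence
\[
X_{\{u\}}+X_{\{u'\}}-X_{\{u,u'\}}\;=\;-\kappa_A(\{C,C'\}).
\]
So if $(\sigma,A)$ is irregular, then $|X_U|>K/3$ for some $U$.

Explore $R_U$ as follows. As long as some unrevealed edge of $E(\sigma)$ touches a vertex known to be connected to $U$, reveal one such edge. This reveals exactly the edges in the sum defining $X_U$. There are at most $m$ of them, and given the past each answer $\xi$ is Bernoulli with parameter $p$. For $|t|\le1$ we have $\E e^{t(\xi-p)}\le1+t^2p\le e^{t^2p}$. By optional stopping, $\E[e^{tX_U}\mid\sigma]\le e^{t^2pm}$.

Put $\Lambda=4L$, so that $K/3=2\sqrt{pm\Lambda}+2\Lambda$, and take $t=\min\{1,\sqrt{\Lambda/(pm)}\}$. Then $t^2pm\le\Lambda$ and $tK/3\ge2\Lambda$. Markov's inequality for $\pm t$ shows that $|X_U|>K/3$ has conditional probability at most $2e^{-\Lambda}$. There are at most $N^2$ sets $U$, and $2N^2e^{-\Lambda}=2\eps^4/N^2\le\eps/m$.
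\end{proof}

We also need a bounded function that nearly attains the gap. It comes from the standard dyadic truncation, as in \cite{BCLS}.

\begin{lemma}\label{lem:level}
There is $f:\OP\to[0,1]$ such that $s:=\pi(f=1)$ is positive and
\[
\pi(f>0)\le\min\{1/2,\,16s\},\qquad\VV(f\mid A)\le16\,\eps s .
\]
\end{lemma}

\begin{proof}
Write $\EE(g)=\VV(g\mid A)=\frac12\sum_{\sigma,\tau}\pi(\sigma)P(\sigma,\tau)(g(\sigma)-g(\tau))^2$. Take a minimizer $g$ in \eqref{eq:gapP} and subtract a median from it. Its positive and negative parts satisfy
\[
\EE(g_+)+\EE(g_-)\le\EE(g)=\eps\Var g\le\eps\,(\E g_+^2+\E g_-^2).
\]
So one of them, say $\phi$, is nonzero with $\EE(\phi)\le\eps\,\E\phi^2$ and $\pi(\phi>0)\le1/2$.

For $j\in\mathbb Z$ put $s_j=\pi(\phi>2^j)$ and $f_j=\min\{1,(2^{-j}\phi-1)_+\}$, and let $W=\sum_j4^js_{j+1}\in(0,\infty)$. Then $\sum_j4^js_j=4W$ and
\[
\E\phi^2\le\sum_j4^{j+1}(s_j-s_{j+1})=12W.
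\]
Since $|\phi(\sigma)-\phi(\tau)|=\sum_j2^j|f_j(\sigma)-f_j(\tau)|$, we also have $\sum_j4^j\EE(f_j)\le\EE(\phi)\le12\eps W$. Consequently
\[
\sum_j4^j\bigl(\EE(f_j)/\eps+s_j\bigr)\;\le\;16\sum_j4^js_{j+1}.
\]
Hence some $j$ has $s_{j+1}>0$ and $\EE(f_j)/\eps+s_j\le16s_{j+1}$. Take $f=f_j$, for which $\pi(f>0)=s_j$ and $\pi(f=1)\ge s_{j+1}$.
\end{proof}

Now we combine the three lemmas. The point is that a configuration with a heavy pair is either negligible or leaves the support of $f$ with probability of order $1/q$. This is similar in spirit to the shattering-escape dichotomy of \cite{BGPZ}.

\begin{proof}[Proof of Theorem~\ref{thm:swsb}]
Let $f$ and $s$ be as in Lemma~\ref{lem:level}, and put
\[
F=T^*f,\qquad\theta=1-\frac1{2q},\qquad H=(F-\theta)_+,\qquad h=(f-\theta)_+ .
\]
The function $H$ depends only on the partition into clusters and takes values in $[0,1/(2q)]$.

Let $\mathcal X$ be the set of those $A$ for which at least a fraction $1/(2q^2)$ of the colorings $\sigma\in\Omega(A)$ have $f(\sigma)>0$ and make $(\sigma,A)$ irregular. By Markov's inequality and Lemma~\ref{lem:akn},
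\begin{equation}\label{eq:X}
\mu(\mathcal X)\;\le\;2q^2\,\pi(f>0)\,\frac\eps m\;\le\;\frac{32\,q^2\eps s}m .
\end{equation}
We split the sum \eqref{eq:sbform} into three classes of configurations $A$.

\emph{$A$ has no heavy pair.} We have $|H(A^x)-H(A)|\le|F(A^x)-F(A)|$. By \eqref{eq:bessel}, these $A$ contribute at most $K\,\VV(f\mid A)\le16K\eps s$ in total.

\emph{$A$ has a heavy pair and $A\notin\mathcal X$.} Let $B$ be $A$ or any $A^x$. Then $\Omega(B)\subset\Omega(A)$ and $|\Omega(B)|\ge|\Omega(A)|/q$. At least $|\Omega(B)|/q$ colorings $\sigma\in\Omega(B)$ give both clusters of the heavy pair the same color, and for these $(\sigma,A)$ is irregular. As $A\notin\mathcal X$, fewer than $|\Omega(A)|/(2q^2)\le|\Omega(B)|/(2q)$ of them have $f(\sigma)>0$. So $f$ vanishes on at least a fraction $1/(2q)$ of $\Omega(B)$. This gives $F(B)\le\theta$ and $H(B)=0$, and these $A$ contribute nothing.

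\emph{$A$ has a heavy pair and $A\in\mathcal X$.} Since $\sum_x\kappa_A(x)\le m$, these $A$ contribute at most $m\,\mu(\mathcal X)/(4q^3)\le4\eps s$, by \eqref{eq:X}.

Altogether $\EE_\SB(H)\le16(K+1)\eps s$.

On the other hand, $h$ is supported on a set of measure at most $1/2$, so $\Var h\ge\frac12\E h^2\ge s/(8q^2)$. Moreover $\E(h-H)^2\le\E(f-F)^2=\VV(f\mid A)\le16\eps s$. With \eqref{eq:gapSB} and $\gamma_\SB\le1$ we obtain
\[
\frac s{8q^2}\;\le\;2\Var H+32\,\eps s\;\le\;\frac{32(K+2)\,\eps s}{\gamma_\SB}.
\]
Thus $\gamma_\SB\le256\,q^2(K+2)\,\eps$. Finally $L\ge\log2>2/3$, so $K+2\le27(\sqrt{pmL}+L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

It remains to replace $pm$ by $N$. If $pm$ is much larger than $N$, then some edge is almost always monochromatic, and this slows down the heat-bath dynamics. A related fact underlies the sparsification in \cite{FGZ}.

\begin{lemma}\label{lem:dense}
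We have $pm\le3qN\bigl(1+\log(2/\gamma_\HB)\bigr)$.
\end{lemma}

\begin{proof}
Let $k=\lfloor pm/(3qN)\rfloor$. It suffices to prove $\gamma_\HB\le2\cdot3^{-k}$, and we may assume $k\ge1$. Consider Bernoulli percolation on $G$ with parameter $r=p/(qk)\ge3N/m$. The open subgraph has fewer than $N$ bridges. The expected number of bridges is $r$ times the sum over $e$ of the probability that no open path avoiding $e$ joins the endpoints of $e$. So for some edge $\{u,v\}$ the vertices $u$ and $v$ are disconnected with probability at most $N/(rm)\le1/3$.

The union of $k$ independent copies is a percolation with parameter at most $p/q$. Under $\mu$, each edge is present with probability at least $p/(p+q(1-p))\ge p/q$ given all the others, so $\mu$ stochastically dominates this union, see \cite[Chapter~3]{Gr}. Therefore $u$ and $v$ lie in different clusters of $A$ with probability at most $3^{-k}$.

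Now take $f=\ind(\sigma(v)=1)$ in \eqref{eq:gapHB}. Its variance is $(q-1)/q^2$. Only the term of $v$ in the numerator is nonzero, and
\[
\VV(f\mid\sigma_{-v})\;\le\;\E\bigl(f-\ind(\sigma(u)=1)\bigr)^2\;\le\;3^{-k}\,\frac{2(q-1)}{q^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\ell=\log(q/\lambda(P_\HB))=\log(qN/\gamma_\HB)$. Since $qN\ge4$ and $\gamma_\HB\le1$, we have $\ell\ge\max\{1,\log N,\log(2/\gamma_\HB)\}$. Lemma~\ref{lem:dense} gives $pm\le6qN\ell$, and part (a) gives $L\le\log N+\ell\le2\ell$. Hence
\[
\sqrt{pmL}+L\;\le\;\bigl(\sqrt{12}+1\bigr)\sqrt{qN}\,\ell\;\le\;\tfrac92\sqrt{qN}\,\ell .
\]
By Theorems \ref{thm:sb} and \ref{thm:swsb} and $2q+1\le\frac52q$,
\[
N\lambda(P_\HB)\;\le\;\tfrac52\,q\cdot7000\,q^2\cdot\tfrac92\sqrt{qN}\,\ell\,\lambda(P)\;\le\;10^5\,q^{7/2}\sqrt N\,\ell\,\lambda(P).
\]
Dividing by $10^5q^{7/2}\sqrt N\,\ell$ proves (b).
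\end{proof}

\subsection{Example: the Ising model}

Let $q=2$ and let $G$ be connected. Feng, Guo and Zhang \cite{FGZ} prove that the single-edge heat-bath chain for $\mu$ is within $\eta$ of $\mu$ after $\lceil2Nm\log(2m/\eta)\rceil$ steps. Together with \cite{U2} this gives $\lambda(P)^{-1}=O(Nm)$. Theorem~\ref{thm:swsb} improves this as follows.

\begin{corollary}\label{cor:ising}
There is an absolute constant $C$ such that, for $q=2$, every $\beta>0$ and every connected graph,
\[
\lambda(P)^{-1}\;\le\;C\,N\sqrt{m\log N}.
\]
\end{corollary}

\begin{proof}
Letting $\eta\to0$ shows that the chain of \cite{FGZ} has gap at least $1/(4Nm)$. Each off-diagonal entry of $P_\SB$ is at least $1/q$ times the corresponding entry of that chain, so $\gamma_\SB\ge1/(8N)$. Since $\EE_\SB(F)\le m\,\VV(F\mid\sigma)$, we have $\lambda(P)\ge\lambda(P_\SB)$, and so $L\le\log(8N^2m)=O(\log N)$. Now apply Theorem~\ref{thm:swsb} and use $m\ge N-1$.
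\end{proof}

\end{document}
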